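\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=2.9cm,right=2.9cm,top=3cm,bottom=3cm]{geometry}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\G}{\mathcal{G}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}
\large{\textbf{\uppercase{Blow-up or convergence for the focusing wave equation with a localised damping}}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{\baselineskip}

\noindent
\textbf{Abstract.} We study the damped focusing cubic wave equation on a compact manifold of dimension $3$. We assume only that the damping stabilises the linear equation exponentially, as it does under the geometric control condition. We prove that every solution either blows up in finite time or converges to a single stationary solution, at an algebraic or exponential rate. Nothing is assumed on the set of stationary solutions. Below the ground state, we show that nonlinear and linear stabilisation are equivalent, and that the time needed to stabilise is logarithmic in the gap to the ground state energy. The convergence result extends to bounded solutions for all analytic subquintic nonlinearities. We also prove that global solutions are bounded for powers $3 \leq p < \frac{22}{7}$, with or without damping, which goes beyond the exponent $p = 3$ of Cazenave.

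\section*{Introduction}

We work on a smooth compact connected Riemannian manifold of dimension $3$, with interior $\Omega$ and possibly empty boundary $\partial\Omega$. Fix $\beta \in \R$ such that $L = -\Delta + \beta$ is coercive on $H_0^1(\Omega)$. We use the norm $\Vert u \Vert_{H_0^1}^2 = \langle Lu, u\rangle$, the dual norm on $H^{-1}(\Omega)$, and the Hilbert space $X = H_0^1(\Omega) \times L^2(\Omega)$. Given $\gamma \in L^\infty(\Omega, \R_+)$, we consider real-valued solutions of
\begin{equation}\label{eq}\tag{$\ast$}
\left\{
\begin{array}{rcll}
\square u + \gamma \partial_t u + \beta u & = & f(u) & \text{in } \R_+ \times \Omega, \\
(u(0), \partial_t u(0)) & = & (u^0, u^1) \in X, & \\
u & = & 0 & \text{on } \R_+ \times \partial\Omega,
\end{array}
\right.
\end{equation}
and we write $U = (u, \partial_t u)$. The model case is $f(s) = s^3$. With $F(s) = \int_0^s f$, set
\[J(u^0) = \frac12 \Vert u^0 \Vert_{H_0^1}^2 - \int_\Omega F(u^0) \dd x \quad \text{and} \quad E(u^0, u^1) = J(u^0) + \frac12 \Vert u^1 \Vert_{L^2}^2.\]
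Along a solution, the energy $E(t) = E(U(t))$ satisfies
\begin{equation}\label{energy}
E(t_0) - E(t_1) = \int_{t_0}^{t_1} \int_\Omega \gamma \vert \partial_t u \vert^2 \dd x \dd t.
\end{equation}
The stationary solutions are the zeros of $J'(w) = Lw - f(w)$. Such a $w$ is \emph{nondegenerate} if $L - f'(w)$ is injective on $H_0^1(\Omega)$. In the cubic case, set $K(u) = \Vert u \Vert_{H_0^1}^2 - \Vert u \Vert_{L^4}^4$ and
\[d = \inf \{ J(u), \ u \neq 0, \ K(u) = 0 \}, \qquad \mathscr{K}^+ = \{ (u^0, u^1) \in X, \ E(u^0, u^1) < d, \ K(u^0) \geq 0 \}.\]
The number $d$ is positive, and is attained by a stationary solution $Q$, called a ground state \cite{PS}.

Our starting point is the work of Perrin \cite{Perrin} on the cubic equation. He proves that $\mathscr{K}^+$ is invariant under the forward flow and consists of global solutions. He then assumes that $\gamma$ is bounded from below by a positive constant on an open set satisfying the geometric control condition (GCC), and obtains two results.
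\begin{itemize}
\item Solutions in $\mathscr{K}^+$ with energy at most $E_0 < d$ decay exponentially, with constants which depend on $E_0$ in an unspecified way.
\item Global solutions converge to stationary solutions along sequences of times. They converge as $t \to +\infty$ \emph{provided that} the limiting energy level contains at most countably many stationary solutions. No rate is obtained.
\end{itemize}
The countability condition fails in simple situations. On a flat torus with $\beta$ large, a concentrated test function gives $d = O(\beta^{1/2})$, whereas the nonzero constant solutions have energy $\beta^2 \vert \Omega \vert / 4$. Hence $Q$ is not constant, and its translates form a continuum.

We remove this condition, and we also weaken the GCC. Let $A(y, y') = (y', -Ly - \gamma y')$ be the generator of the linear damped equation on $X$. Our assumption on the damping is that there exist $M_0, \lambda_0 > 0$ such that
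\begin{equation}\label{S}\tag{S}
\Vert e^{tA} \Vert_{\mathscr{L}(X)} \leq M_0 e^{-2\lambda_0 t}, \quad t \geq 0.
\end{equation}
It holds in the setting of \cite{Perrin}, by the theorem of Bardos, Lebeau and Rauch \cite{BLR}. It is strictly more general: it also holds for the indicator function of a hemisphere of $\mathbb{S}^3$ (see \cite{Lebeau}), although the geodesics of the equator never enter the open hemisphere. Our main result is the following.

\begin{thm}\label{thm_main}
Assume \eqref{S}, and let $f(s) = s^3$. A solution of \eqref{eq} either blows up in finite time, or is global and converges in $X$ to $(w, 0)$, where $w$ is a stationary solution. Moreover, the following properties hold.
\begin{enumerate}
\item There exists $\theta \in (0, \frac12]$, depending only on $w$, and equal to $\frac12$ if $w$ is nondegenerate, such that for some $C, \lambda > 0$ and all $t \geq 0$,
\begin{equation}\label{rate}
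\Vert u(t) - w \Vert_{H_0^1} + \Vert \partial_t u(t) \Vert_{L^2} \leq
\begin{cases}
C (1 + t)^{-\frac{\theta}{1 - 2\theta}} & \text{if } \theta < \frac12, \\
C e^{-\lambda t} & \text{if } \theta = \frac12.
\end{cases}
\end{equation}
\item For all $R > 0$, there exists $C_R$ such that every global solution with $\Vert U(0) \Vert_X \leq R$ satisfies $\int_0^\infty \Vert \partial_t u \Vert_{L^2} \dd t \leq C_R$.
\end{enumerate}
\end{thm}

Our second result is a sharp form of the stabilisation theorem of \cite{Perrin}. It holds on the whole of $\mathscr{K}^+$, with a single pair of constants.

\begin{thm}\label{thm_stab}
Let $f(s) = s^3$. Condition \eqref{S} holds if and only if there exist $C, \lambda > 0$ such that every solution starting from $\mathscr{K}^+$ satisfies
\begin{equation}\label{logistic}
\frac{E(t)}{d - E(t)} \leq C e^{-\lambda t} \frac{E(0)}{d - E(0)}, \quad t \geq 0.
\end{equation}
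In that case, $\Vert U(t) \Vert_X^2 \leq 4 d C e^{-\lambda t} E(0) / (d - E(0))$ for $t \geq 0$.
\end{thm}

Thus the decay is delayed by a time $O(\vert \log(d - E(0)) \vert)$ when $E(0)$ is close to $d$. This order cannot be improved (Remark \ref{rem_sharp}).

Theorem \ref{thm_main} is a consequence of two results on more general nonlinearities. From now on, we always assume that $f \in \mathscr{C}^1(\R, \R)$ satisfies, for some $p \in [3, 5)$,
\begin{equation}\label{F}\tag{F}
f(0) = 0 \quad \text{and} \quad \vert f'(s) \vert \lesssim 1 + \vert s \vert^{p-1}.
\end{equation}
A solution is called \emph{$R$-bounded} on an interval if $\Vert U(t) \Vert_X \leq R$ on that interval.

\begin{thm}\label{thm_cv}
Assume \eqref{S}, and let $f$ be real analytic. If $u$ is an $R$-bounded solution on $\R_+$, then $U(t)$ converges in $X$ to $(w, 0)$ for some stationary solution $w$, and property 1 of Theorem \ref{thm_main} holds. In addition, $\int_0^\infty \Vert \partial_t u \Vert_{L^2} \dd t \leq C_R$, with $C_R$ independent of $u$.
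\end{thm}

\begin{thm}\label{thm_bound}
Let $\gamma \in L^\infty(\Omega, \R_+)$ be arbitrary, possibly zero. Assume that $3 \leq p < \frac{22}{7}$ and that $f(s) \sim \vert s \vert^{p-1} s$ as $\vert s \vert \to \infty$. There exist $C, \nu > 0$ such that every solution defined on $\R_+$ satisfies
\[\sup_{t \geq 0} \Vert U(t) \Vert_X \leq C \left( 1 + \Vert U(0) \Vert_X \right)^\nu.\]
\end{thm}

In particular, Theorem \ref{thm_main} remains true for $f(s) = s^3 (1 + s^2)^{\frac{p-3}{2}}$ with $3 \leq p < \frac{22}{7}$.

Convergence to a single equilibrium for analytic nonlinearities goes back to Simon \cite{Simon}. For the wave equation, it was proved by Jendoubi \cite{Jendoubi} and by Haraux and Jendoubi \cite{HJ}, for a damping which acts everywhere. Wu and Zheng \cite{WZ} combine an interior damping with a boundary damping. Jiao and Li \cite{JiaoLi} treat a damping acting on the boundary of a quasi-star-shaped domain. For radial solutions on the whole space with a constant damping, Burq, Raugel and Schlag \cite{BRS} prove the alternative between blow-up and convergence. Under the GCC, Joly and Laurent \cite{JL} prove stabilisation in the defocusing analytic case, and Laurent and Loyola \cite{LL} obtain the corresponding observability inequality in the geometric control time. To our knowledge, Theorems \ref{thm_main} and \ref{thm_cv} are new even for a smooth damping satisfying the GCC.

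The boundedness of global solutions was proved for $p \leq 3$ by Cazenave \cite{Cazenave} when $\gamma = 0$, and by Perrin \cite{PerrinU} for a general damping. For $3 < p < 5$, \cite{PerrinU} gives a bound in $L^2(\Omega)$, and a bound in $X$ on average in time. We know of no earlier uniform bound in $X$ for $p > 3$ and a general $\gamma$, or for $\gamma = 0$. For $p = 3$, Theorem \ref{thm_bound} replaces the exponential dependence on the data in \cite{PerrinU} by a polynomial one.

\begin{rem}
We do not expect the exponent $\frac{22}{7}$ to be optimal, and we leave the boundedness of global solutions open for $\frac{22}{7} \leq p < 5$. We also do not know whether \eqref{S} is necessary in Theorem \ref{thm_main}.
\end{rem}

The observability inequalities of \cite{JL, LL, Perrin} bound the energy by the dissipation. No such inequality can hold near a stationary solution of positive energy. Our main tool is an inequality for the norm of the \emph{gradient} of the energy,
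\[\G(u^0, u^1) = \left( \Vert J'(u^0) \Vert_{H^{-1}}^2 + \Vert u^1 \Vert_{L^2}^2 \right)^{\frac12},\]
which holds at all energy levels.

\begin{thm}\label{thm_obs}
Assume \eqref{S}, and let $f$ be real analytic. For all $R > 0$, there exist $T, C > 0$ such that every $R$-bounded solution on $[0, T]$ satisfies
\[\sup_{t \in [0, T]} \G(U(t))^2 \leq C \int_0^T \int_\Omega \gamma \vert \partial_t u \vert^2 \dd x \dd t.\]
\end{thm}

In other words, when it is sampled at the times $kT$, equation \eqref{eq} dissipates energy like a gradient flow. Theorem \ref{thm_cv} then follows from the \L ojasiewicz--Simon inequality, and Theorem \ref{thm_stab} from an explicit lower bound for $\G$ on $\mathscr{K}^+$.

\paragraph{Outline of the article.} Section 1 collects the Cauchy theory and the elliptic results that we need. Theorem \ref{thm_bound} is proved in Section 2. In Section 3, we prove Theorem \ref{thm_obs} and deduce Theorems \ref{thm_cv} and \ref{thm_main}. Section 4 contains the proof of Theorem \ref{thm_stab}.

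\vspace{\baselineskip}
\noindent
\textit{Keywords:} damped wave equation, focusing nonlinearity, convergence to equilibrium, observability, \L ojasiewicz--Simon inequality, a priori bounds.
\newline
\textit{MSC2020:} 35B40, 35B45, 35L71, 93B07, 93D20.

\section{Preliminaries}

\subsection{The Cauchy problem}

A solution on an interval $I$ is a function $u \in \mathscr{C}^0(I, H_0^1) \cap \mathscr{C}^1(I, L^2) \cap L^4_{\mathrm{loc}}(I, L^{12})$ which satisfies the equation in the sense of distributions. We use the Strichartz estimate of Blair, Smith and Sogge \cite{BSS} (see also \cite[Theorem 2.1]{JL}): if $I = [t_0, t_1]$ has length at most $1$ and $\partial_t^2 y + \gamma \partial_t y + Ly = g$, then
\[\Vert (y, \partial_t y) \Vert_{L^\infty(I, X)} + \Vert y \Vert_{L^4(I, L^{12})} \lesssim \Vert (y, \partial_t y)(t_0) \Vert_X + \Vert g \Vert_{L^1(I, L^2)}.\]
The embedding $H_0^1 \hookrightarrow L^6$ and duality give
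\begin{equation}\label{mult}
\Vert W y \Vert_{L^2} \lesssim \Vert W \Vert_{L^3} \Vert y \Vert_{H_0^1} \quad \text{and} \quad \Vert W y \Vert_{H^{-1}} \lesssim \Vert W \Vert_{L^3} \Vert y \Vert_{L^2}.
\end{equation}
By H\"older's inequality, one has
\[\Vert f'(u) \Vert_{L^1(I, L^3)} \lesssim \vert I \vert + \vert I \vert^{\frac{5-p}{2}} \Vert u \Vert_{L^\infty(I, L^6)}^{5-p} \Vert u \Vert_{L^4(I, L^{12})}^{2(p-3)}.\]
The usual fixed point argument thus yields existence, uniqueness and \eqref{energy}, with the following lower bound on the lifespan.

\begin{lem}\label{lem_lwp}
Set $\kappa = \frac{2(p-1)}{5-p}$. There exist $c_0 > 0$ and $C_0 \geq 1$ such that if $R \geq 1$ and $\Vert U(t_0) \Vert_X \leq R$, then the solution exists on $I = [t_0, t_0 + c_0 R^{-\kappa}]$, and $\Vert U \Vert_{L^\infty(I, X)} + \Vert u \Vert_{L^4(I, L^{12})} \leq C_0 R$.
\end{lem}

In particular, $\Vert U(t) \Vert_X$ tends to infinity if the maximal time of existence is finite. Also, if $u$ is $R$-bounded on an interval, then for every subinterval $I$,
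\begin{equation}\label{strich}
\Vert u \Vert_{L^4(I, L^{12})}^4 + \Vert f'(u) \Vert_{L^1(I, L^3)} \leq C_R (1 + \vert I \vert).
\end{equation}

The next lemma is a quasi-stability estimate in the sense of Chueshov and Lasiecka \cite{CL}.

\begin{lem}\label{lem_qs}
Assume \eqref{S}. If $u_1$ and $u_2$ are $R$-bounded solutions on $[t_0, t]$, then
\[\Vert U_1(t) - U_2(t) \Vert_X \leq C_R e^{-\lambda_0 (t - t_0)} \Vert U_1(t_0) - U_2(t_0) \Vert_X + C_R \sup_{[t_0, t]} \Vert u_1 - u_2 \Vert_{L^2}.\]
\end{lem}

\begin{proof}
Write $y = u_1 - u_2$, $Y = U_1 - U_2$ and $h = \vert u_1 \vert + \vert u_2 \vert$. For $m \geq 1$, \eqref{F} gives
\[\vert f(u_1) - f(u_2) \vert \lesssim \left( m^{p-1} + m^{p-5} h^4 \right) \vert y \vert.\]
By \eqref{mult}, this implies $\Vert f(u_1) - f(u_2) \Vert_{L^2} \leq C_m \Vert y \Vert_{L^2} + \rho \Vert Y \Vert_X$, with $\rho = C m^{p-5} \Vert h \Vert_{L^{12}}^4$. Using \eqref{strich} and $p < 5$, fix $m = m(R)$ such that $M_0 \int_s^{s'} \rho \leq \lambda_0 (s' - s + 1)$ for $t_0 \leq s \leq s' \leq t$. Duhamel's formula gives
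\[\Vert Y(t) \Vert_X \leq M_0 e^{-2\lambda_0 (t - t_0)} \Vert Y(t_0) \Vert_X + M_0 \int_{t_0}^t e^{-2\lambda_0 (t - s)} \left( \rho \Vert Y \Vert_X + C_m \Vert y \Vert_{L^2} \right)(s) \dd s.\]
Applying Gronwall's lemma to $e^{2\lambda_0 t} \Vert Y(t) \Vert_X$, one finds
\[\Vert Y(t) \Vert_X \lesssim e^{-\lambda_0 (t - t_0)} \Vert Y(t_0) \Vert_X + \int_{t_0}^t e^{-\lambda_0 (t - s)} \Vert y(s) \Vert_{L^2} \dd s. \qedhere\]
\end{proof}

\begin{cor}\label{cor_compact}
Assume \eqref{S}, and let $u_n$ be an $R$-bounded solution on $[-n, n]$ for each $n$. A subsequence of $(U_n)$ converges in $X$, locally uniformly in time, to an $R$-bounded solution on $\R$.
\end{cor}

\begin{proof}
By the Arzel\`a--Ascoli theorem, a subsequence of $(u_n)$ converges in $L^2$, locally uniformly in time. Lemma \ref{lem_qs}, with $t_0$ very negative, shows that this subsequence is Cauchy in $\mathscr{C}^0([-T, T], X)$ for all $T$. The limit belongs to $L^4_{\mathrm{loc}}(\R, L^{12})$ by \eqref{strich}. It solves the equation because $f : H_0^1 \to H^{-1}$ is continuous.
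\end{proof}

\subsection{Stationary solutions and elliptic estimates}

We first recall the subcritical bootstrap.

\begin{lem}\label{lem_reg}
If $u \in H_0^1$ and $J'(u) \in L^2$, then $u \in H^2$, with a bound depending only on $\Vert u \Vert_{H_0^1} + \Vert J'(u) \Vert_{L^2}$. In particular, stationary solutions belong to $L^\infty(\Omega)$.
\end{lem}

\begin{proof}
If $u \in L^r$ with $6 \leq r < 2p$, then $Lu \in L^{r/p}$ and $u \in W^{2, r/p}$. Hence $u \in L^{q}$ for all finite $q$ with $\frac1q \geq \frac{p}{r} - \frac23$. As $\frac{p}{r} - \frac23 \leq \frac1r - \frac{5-p}{6}$, finitely many steps give $u \in L^{2p}$, and then $Lu \in L^2$.
\end{proof}

Next, we need unique continuation from a measurable set. The argument is that of de Figueiredo and Gossez \cite{dFG}.

\begin{lem}\label{lem_uc}
Let $\mathcal{O}$ be a smooth connected Riemannian manifold of dimension $n \geq 3$, and let $z \in H^2_{\mathrm{loc}}(\mathcal{O}, \mathbb{C})$ satisfy $\vert \Delta z \vert \leq C \vert z \vert$ almost everywhere. If $z$ vanishes on a set of positive measure, then $z = 0$.
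\end{lem}

\begin{proof}
Let $B_r$ be the coordinate balls centred at a density point of $\{z = 0\}$. For small $r$, $z$ vanishes on at least half of $B_r$. The H\"older, Sobolev--Poincar\'e and Caccioppoli inequalities then give
\[\Vert z \Vert_{L^2(B_r)} \leq \vert B_r \cap \{z \neq 0\} \vert^{\frac1n} \Vert z \Vert_{L^{\frac{2n}{n-2}}(B_r)} \leq o(r) \Vert \nabla z \Vert_{L^2(B_r)} \leq o(1) \Vert z \Vert_{L^2(B_{2r})}\]
as $r \to 0$. By iteration, $\Vert z \Vert_{L^2(B_r)} = O(r^N)$ for all $N$. By Aronszajn's theorem \cite[Theorem 17.2.6]{Hormander}, a solution of $\vert \Delta z \vert \leq C \vert z \vert$ which vanishes to infinite order at a point is zero.
\end{proof}

The first part of the following lemma is the \L ojasiewicz--Simon inequality. We include the usual proof \cite{Simon, HJ, Chill}, as we need it in $H^{-1}$ and on a manifold.

\begin{lem}\label{lem_ls}
Let $f$ be real analytic.
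\begin{enumerate}
\item For every stationary solution $w$, there exist $\theta \in (0, \frac12]$ and $C > 0$ such that
\[\vert J(u) - J(w) \vert^{1 - \theta} \leq C \Vert J'(u) \Vert_{H^{-1}}\]
for $u$ close to $w$ in $H_0^1$. One can take $\theta = \frac12$ if $w$ is nondegenerate.
\item For $R > 0$, the set $\Lambda_R$ of energies of stationary solutions with $\Vert w \Vert_{H_0^1} \leq R$ is finite. There exist $\theta_R \in (0, \frac12]$ and $C_R > 0$ such that
\[\dist(E(U), \Lambda_R)^{1 - \theta_R} \leq C_R \G(U), \quad \Vert U \Vert_X \leq R.\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Pi$ be the $L^2$-orthogonal projection onto the finite-dimensional space $\mathcal{N} = \ker(L - f'(w))$, and set $\Phi(u) = J'(u) + \Pi(u - w)$. This map is $\mathscr{C}^1$ from $H_0^1$ to $H^{-1}$ by \eqref{F}. It is analytic from $H^2 \cap H_0^1$ to $L^2$, since $H^2 \hookrightarrow L^\infty$. In both settings, its differential $L - f'(w) + \Pi$ at $w$ is invertible. Hence $\Phi$ has a local $\mathscr{C}^1$ inverse from $H^{-1}$ to $H_0^1$, whose restriction to $\mathcal{N}$ is analytic with values in $H^2 \cap H_0^1$. The function $\Gamma = J \circ \Phi^{-1}$ is thus analytic near $0$ in $\mathcal{N}$.

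For $u$ close to $w$, set $\xi = \Pi(u - w)$ and $u^\ast = \Phi^{-1}(\xi)$. As $\Phi(u) - \Phi(u^\ast) = J'(u)$, one has $\Vert u - u^\ast \Vert_{H_0^1} \lesssim \Vert J'(u) \Vert_{H^{-1}}$. Since $J'$ is Lipschitz near $w$, it follows that
\[\vert \nabla \Gamma(\xi) \vert \lesssim \Vert J'(u^\ast) \Vert_{H^{-1}} \lesssim \Vert J'(u) \Vert_{H^{-1}} \quad \text{and} \quad \vert J(u) - \Gamma(\xi) \vert \lesssim \Vert J'(u) \Vert_{H^{-1}}^2.\]
The inequality of \L ojasiewicz \cite{Loj} for analytic functions in finite dimension gives $\theta \in (0, \frac12]$ such that $\vert \Gamma(\xi) - \Gamma(0) \vert^{1 - \theta} \lesssim \vert \nabla \Gamma(\xi) \vert$ near $0$. This proves the first part. If $\mathcal{N} = \{0\}$, then $u^\ast = w$, and $\theta = \frac12$ is admissible.

As $p < 5$, the map $f : H_0^1 \to H^{-1}$ is compact. Writing $u = L^{-1}(J'(u) + f(u))$, one sees that
\begin{equation}\label{PS}
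\text{a bounded sequence of } H_0^1 \text{ with } J'(u_n) \to 0 \text{ in } H^{-1} \text{ has a convergent subsequence.}
\end{equation}
The set of stationary solutions of norm at most $R$ is therefore compact, and it contains $0$. Cover it by finitely many open balls given by the first part, and let $\theta_R$ be the smallest of their exponents. The stationary solutions in one such ball all have the same energy, so $\Lambda_R$ is finite. Let $U = (u^0, u^1)$ with $\Vert U \Vert_X \leq R$. If $u^0$ lies in one of the balls, the inequality follows from the first part and from $\Vert u^1 \Vert_{L^2}^{2(1 - \theta_R)} \leq C_R \Vert u^1 \Vert_{L^2}$. For the remaining $U$, the function $\G$ is bounded away from zero by \eqref{PS}, while $E$ is bounded.
\end{proof}

\section{Boundedness of global solutions}

This section contains the proof of Theorem \ref{thm_bound}. We compare $u$ with its affine interpolation in time, on each interval where its $L^{p+1}$ norm exceeds a given level. This yields a gain of integrability in time, in the spirit of Gehring's lemma \cite{Gehring}, which rules out high peaks.

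Let $u$ be a solution on $\R_+$, and set
\[P(t) = \Vert u(t) \Vert_{L^{p+1}}^{p+1}, \qquad m = (1 + \Vert U(0) \Vert_X)^{p+1}, \qquad c = \frac{2}{p+1} \in \left[ \frac13, \frac12 \right].\]
All the constants below are independent of $u$. One has $P(0) \lesssim m$ and $E(t) \leq E(0) \lesssim m$. Since $2F(s) \sim c \vert s \vert^{p+1}$ at infinity, for every $\delta > 0$,
\begin{equation}\label{UP}
\Vert U(t) \Vert_X^2 = 2 E(t) + 2 \int_\Omega F(u) \dd x \leq (c + \delta) P(t) + C_\delta m.
\end{equation}

\paragraph{Step 1: every interval of length $1$ contains a time at which $P \lesssim m$.} We use the test function method \cite{MP}. By the equation and \eqref{UP},
\[\frac12 \frac{\mathrm{d}^2}{\mathrm{d}t^2} \int_\Omega u^2 \dd x + \frac12 \frac{\mathrm{d}}{\mathrm{d}t} \int_\Omega \gamma u^2 \dd x = \Vert \partial_t u \Vert_{L^2}^2 - \Vert u \Vert_{H_0^1}^2 + \int_\Omega u f(u) \dd x \geq \frac14 P - Cm.\]
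Let $\chi$ be a translate of a fixed nonzero function of $\mathscr{C}_{\mathrm{c}}^\infty((0, 1), [0, 1])$, supported in the given interval. Multiply by $\chi^4$ and integrate by parts. As $\Vert u \Vert_{L^2}^2 \lesssim P^c \leq 1 + P^{1/2}$, one obtains
\[\int \chi^4 P \dd t \lesssim m + \int \chi^2 P^{\frac12} \dd t.\]
Young's inequality gives $\int \chi^4 P \dd t \lesssim m$, and the claim follows.

\paragraph{Step 2: an inequality on superlevel intervals.} Fix $\delta > 0$. We show that there exists $K_\delta$ with the following property: if $\mu \geq K_\delta m$, $P(a) = P(b) = \mu$, and $P \geq \mu$ on $[a, b]$, then
\begin{equation}\label{chord}
(1 - c - \delta) \int_a^b P \dd t \leq \int_a^b \left( c \mu^{\frac12} P^{\frac12} + \mu^{\frac{c}{2}} P^{1 - \frac{c}{2}} \right) \mathrm{d}t.
\end{equation}
Let $\ell : [a, b] \to H_0^1$ be the affine function which agrees with $u$ at $a$ and $b$, and set $\varphi = u - \ell$. Since $\varphi$ vanishes at both ends and $\partial_t \ell$ is constant, one has
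\[\int_a^b \langle \partial_t^2 u, \varphi \rangle \dd t = - \int_a^b \langle \partial_t u, \partial_t \varphi \rangle \dd t = - \int_a^b \Vert \partial_t \varphi \Vert_{L^2}^2 \dd t \leq 0.\]
Testing the equation against $\varphi$ therefore gives
\begin{equation}\label{chord0}
\int_a^b \langle f(u), u \rangle \dd t \leq \int_a^b \left( \Vert u \Vert_{H_0^1}^2 + \Vert u \Vert_{H_0^1} \Vert \ell \Vert_{H_0^1} + \langle f(u), \ell \rangle + \langle \gamma \partial_t u, \varphi \rangle \right) \mathrm{d}t.
\end{equation}
Write $o(1)$ for a quantity which tends to zero, uniformly, as $\mu / m \to \infty$. On $[a, b]$, the behaviour of $f$ at infinity and \eqref{UP} give
\[\langle f(u), u \rangle \geq (1 - o(1)) P, \qquad \Vert f(u) \Vert_{L^{\frac{p+1}{p}}} \leq (1 + o(1)) P^{1 - \frac{c}{2}}, \qquad \Vert U \Vert_X^2 \leq (c + o(1)) P.\]
By convexity of the norms, $\Vert \ell \Vert_{L^{p+1}} \leq \mu^{c/2}$ and $\Vert \ell \Vert_{H_0^1}^2 \leq (c + o(1)) \mu$. Finally,
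\[\vert \langle \gamma \partial_t u, \varphi \rangle \vert \lesssim P^{\frac12 + \frac{c}{2}} = o(1) P.\]
We insert these bounds in \eqref{chord0}. As $\mu \leq P$, all the error terms are $o(1) P$, and \eqref{chord} follows.

\paragraph{Step 3: higher integrability.} Set $\epsilon = \frac{2}{13}$ and
\[g(c) = \frac{1 - c}{\epsilon} - \frac{c}{\epsilon + \frac12} - \frac{1}{\epsilon + \frac{c}{2}} = \frac{13(1 - c)}{2} - \frac{26c}{17} - \frac{26}{4 + 13c}.\]
This function is concave on $[\frac13, \frac12]$, with $g(\frac13) > \frac12$ and $g(\frac12) = \frac{13}{1428}$. Hence $g(c) > 0$, and we can fix $\delta = \epsilon g(c) / 2$.

Let $t_1 \geq 0$. By Step 1, there exist $0 \leq a_0 \leq t_1 \leq b_0$ such that $b_0 - a_0 \leq 2$ and $P(a_0) + P(b_0) \lesssim m$ (take $a_0 = 0$ if $t_1 < 1$). Set $\mu_0 = K_0 m$, where the constant $K_0 \geq K_\delta$ is so large that $P(a_0), P(b_0) < \mu_0$. For $\mu \geq \mu_0$, the set $I_\mu = \{ t \in [a_0, b_0], \ P(t) > \mu \}$ is a countable disjoint union of intervals to which Step 2 applies. Thus \eqref{chord} holds with the integrals taken over $I_\mu$. Multiply it by $\mu^{\epsilon - 1}$ and integrate over $\mu \geq \mu_0$. As $P$ is continuous, all the integrals are finite, and Fubini's theorem gives
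\[\frac{1 - c - \delta}{\epsilon} \int_{I_{\mu_0}} \left( P^{1 + \epsilon} - \mu_0^\epsilon P \right) \mathrm{d}t \leq \left( \frac{c}{\epsilon + \frac12} + \frac{1}{\epsilon + \frac{c}{2}} \right) \int_{I_{\mu_0}} P^{1 + \epsilon} \dd t.\]
By the choice of $\delta$, this implies $\int_{I_{\mu_0}} P^{1 + \epsilon} \dd t \lesssim \mu_0^\epsilon \int_{I_{\mu_0}} P \dd t$. Using Young's inequality, and $P \leq \mu_0$ outside $I_{\mu_0}$, one finds
\begin{equation}\label{higher}
\int_{a_0}^{b_0} P^{1 + \epsilon} \dd t \lesssim m^{1 + \epsilon}.
\end{equation}

\paragraph{Step 4: the pointwise bound.} Set $R = \Vert U(t_1) \Vert_X / (2 C_0)$, with $C_0$ as in Lemma \ref{lem_lwp}. If $R^2 \lesssim m$, there is nothing to prove. By \eqref{UP}, we may thus assume that $R \geq 1$, that $\Vert U(a_0) \Vert_X < R$, and that $P(t) \gtrsim R^2$ whenever $\Vert U(t) \Vert_X \geq R$.

Set $I = [t_1 - c_0 R^{-\kappa}, t_1]$. If $\Vert U(t) \Vert_X \leq R$ for some nonnegative $t \in I$, then Lemma \ref{lem_lwp} gives $\Vert U(t_1) \Vert_X \leq C_0 R$, which is false. Hence $a_0 \notin I$, so that $I \subset [a_0, b_0]$, and $P \gtrsim R^2$ on $I$. By \eqref{higher},
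\[R^{2(1 + \epsilon) - \kappa} \lesssim m^{1 + \epsilon}.\]
The exponent $\frac{30}{13} - \frac{2(p-1)}{5-p}$ is positive exactly when $p < \frac{22}{7}$. Theorem \ref{thm_bound} is proved. \qed

\section{Convergence to a single stationary solution}

Throughout this section, we assume that \eqref{S} holds and that $f$ is real analytic. Note that \eqref{S} forces the set $\{\gamma > 0\}$ to have positive measure.

\subsection{Bounded solutions without dissipation}

\begin{prop}\label{prop_rigid}
A bounded solution on $\R$ such that $\gamma \partial_t u = 0$ is stationary.
\end{prop}

Under the GCC, this is known \cite{JL, Perrin, LL}. As in these articles, we prove analyticity in time by treating high frequencies with a fixed point, an idea due to Hale and Raugel \cite{HR}. We truncate time frequencies rather than space frequencies, so that no regularity of $\gamma$ is needed. We then pass to imaginary time, where the equation is elliptic. Laurent and Loyola use this last device to obtain analyticity in space \cite{LL2}.

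\begin{proof}
We proceed in three steps.

\paragraph{Step 1: regularity.} Consider the following Banach spaces of complex-valued functions, with their natural norms:
\begin{align*}
\mathcal{B} & = \left\{ y \in L^\infty(\R \times \Omega), \ \partial_t y \in L^\infty(\R, L^2) \right\}, \\
\mathcal{D} & = \left\{ y \in L^\infty(\R, H^2 \cap H_0^1), \ \partial_t y \in L^\infty(\R, H_0^1), \ \partial_t^2 y \in L^\infty(\R, L^2) \right\}.
\end{align*}
The space $\mathcal{B}$ is a Banach algebra, and $\mathcal{D} \hookrightarrow \mathcal{B}$. Elements of $\mathcal{D}$ are weakly continuous with values in $H^2$, so $y \mapsto y(0)$ is bounded from $\mathcal{D}$ to $H^2 \cap H_0^1$. Agmon's inequality $\Vert y \Vert_{L^\infty}^2 \lesssim \Vert y \Vert_{H^1} \Vert y \Vert_{H^2}$ gives
\begin{equation}\label{transl}
\Vert y(\cdot + h) - y \Vert_{\mathcal{B}} \lesssim \vert h \vert^{\frac12} \Vert y \Vert_{\mathcal{D}}, \quad h \in \R.
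\end{equation}

Apply Lemma \ref{lem_qs} to $u(\cdot + h)$ and $u$, and let $t_0 \to -\infty$. As $\partial_t u$ is bounded in $L^2$, one finds $\Vert U(t + h) - U(t) \Vert_X \lesssim \vert h \vert$. Hence $\partial_t u \in L^\infty(\R, H_0^1)$ and $J'(u) = -\partial_t^2 u \in L^\infty(\R, L^2)$. Lemma \ref{lem_reg} gives $u \in \mathcal{D}$.

\paragraph{Step 2: analyticity in time.} For $g \in \mathcal{B}$, define $y = \mathcal{R} g$ by
\[(y, \partial_t y)(t) = \int_0^\infty e^{sA} (0, g(t - s)) \dd s.\]
By \eqref{S}, this function is bounded and Lipschitz with values in $X$. It satisfies $Ly = g - \partial_t^2 y - \gamma \partial_t y$, so $\mathcal{R}$ is bounded from $\mathcal{B}$ to $\mathcal{D}$. It commutes with time translations. Letting the initial time tend to $-\infty$ in Duhamel's formula, one obtains $u = \mathcal{R} f(u)$.

The function $f$ extends holomorphically to a complex neighbourhood of $[-\Vert u \Vert_{L^\infty}, \Vert u \Vert_{L^\infty}]$. Cauchy's estimates give $\Vert f^{(k)}(u) \Vert_{\mathcal{B}} \lesssim (k + 1)! \, r^{-k}$ for some $r > 0$. Hence
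\[y \longmapsto f(y) = \sum_{k \geq 0} \frac{f^{(k)}(u)}{k!} (y - u)^k\]
is holomorphic from a neighbourhood of $u$ in $\mathcal{B}$ to $\mathcal{B}$.

Set $G_N(t) = \pi^{-1/2} N e^{-N^2 t^2}$, and let $S_N y = y - G_N \ast y$, the convolution being in time. By \eqref{transl}, one has $\Vert S_N \Vert_{\mathscr{L}(\mathcal{D}, \mathcal{B})} \lesssim N^{-1/2}$. Fix $N$ such that the operator $y \mapsto S_N \mathcal{R} (f'(u) y)$ has norm less than $1$ on $\mathcal{B}$. The map $\zeta \mapsto G_N(\cdot + \zeta)$ is entire with values in $L^1(\R)$. Therefore
\[\Psi(\zeta, y) = y - G_N(\cdot + \zeta) \ast u - S_N \mathcal{R} f(y)\]
is holomorphic from a neighbourhood of $(0, u)$ in $\mathbb{C} \times \mathcal{B}$ to $\mathcal{B}$, and $\partial_y \Psi(0, u)$ is invertible. For small real $\zeta$, one has $\Psi(\zeta, u(\cdot + \zeta)) = 0$.

The implicit function theorem gives a holomorphic family $y_\zeta \in \mathcal{B}$ of zeros of $\Psi(\zeta, \cdot)$, for $\zeta$ near $0$. By local uniqueness and \eqref{transl}, $y_\zeta = u(\cdot + \zeta)$ for small real $\zeta$. Consequently,
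\[\tilde{u}(\zeta) = \left( \mathcal{R} f(y_\zeta) \right)(0)\]
is a holomorphic extension of $u$ to a disc centred at $0$, with values in $H^2 \cap H_0^1$.

\paragraph{Step 3: unique continuation.} By the identity theorem, $\gamma \tilde{u}' = 0$ and $\tilde{u}'' + L \tilde{u} = f(\tilde{u})$ on a disc $\{ \vert \zeta \vert < 2\rho \}$. Set $z(s, x) = \tilde{u}'(is)(x)$. Then $z \in H^2((-\rho, \rho) \times \Omega)$, and differentiating the equation gives
\[(\partial_s^2 + \Delta) z = \left( \beta - f'(\tilde{u}(is)) \right) z.\]
The coefficient on the right-hand side is bounded, and $z$ vanishes on $(-\rho, \rho) \times \{\gamma > 0\}$. Lemma \ref{lem_uc} gives $z = 0$, so $\partial_t u(0) = 0$. The same argument applies to every time translate of $u$.
\end{proof}

\subsection{Observability of the gradient of the energy}

On $X^{-1} = L^2 \times H^{-1}$, consider the operator $\hat{A}(v, \eta) = (\eta - \gamma v, -Lv)$, with domain $H_0^1 \times L^2$. The isometry $(y, y') \mapsto (y', -Ly)$ from $X$ onto $X^{-1}$ conjugates $A$ and $\hat{A}$. In particular, $\hat{A}$ generates a group, which is contractive for $t \geq 0$. The following lemma relies on the compactness--uniqueness argument of \cite{BLR}.

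\begin{lem}\label{lem_linobs}
Let $W \in L^\infty(\Omega, \R)$. There exist $T, C > 0$ such that every solution $Z = (v, \eta) \in \mathscr{C}^0([0, T], X^{-1})$ of $\partial_t Z = \hat{A} Z + (0, Wv + g)$ satisfies
\begin{equation}\label{linobs}
\sup_{[0, T]} \Vert Z \Vert_{X^{-1}} \leq C \left( \Vert \sqrt{\gamma} v \Vert_{L^2((0, T) \times \Omega)} + \Vert g \Vert_{L^1((0, T), H^{-1})} \right).
\end{equation}
\end{lem}

\begin{proof}
By Duhamel's formula, for given $W$ and $T$, it is enough to prove \eqref{linobs} when $g = 0$, with $\Vert Z(0) \Vert_{X^{-1}}$ on the left-hand side. Choose $T_0$ such that $\Vert e^{T_0 A} \Vert^2 \leq \frac12$. If $W = 0$ and $g = 0$, then the linear energy equality gives
\[\frac12 \Vert Z(0) \Vert_{X^{-1}}^2 \leq \Vert Z(0) \Vert_{X^{-1}}^2 - \Vert Z(T_0) \Vert_{X^{-1}}^2 = 2 \int_0^{T_0} \int_\Omega \gamma v^2 \dd x \dd t.\]
Thus \eqref{linobs} holds for $W = 0$ and all $T \geq T_0$.

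Now let $W$ be arbitrary and $g = 0$, and denote by $S(t)$ the corresponding group. Treating $Wv$ as a source, one obtains, for $T \geq T_0$,
\begin{equation}\label{peetre}
\Vert Z(0) \Vert_{X^{-1}} \leq C_T \left( \Vert \sqrt{\gamma} v \Vert_{L^2((0, T) \times \Omega)} + \Vert Wv \Vert_{L^1((0, T), H^{-1})} \right).
\end{equation}
The map $Z(0) \mapsto Wv \in L^1((0, T), H^{-1})$ is compact. Indeed, if $Z_n(0) \rightharpoonup 0$, then $W v_n(t) \to 0$ in $H^{-1}$ for each $t$, and dominated convergence applies. Hence the space $N_T$ of initial data such that $\gamma v = 0$ on $[0, T]$ is finite-dimensional. If $N_T = \{0\}$, then the compact term can be removed from \eqref{peetre}, and the lemma follows.

The spaces $N_T$ decrease with $T$, so they are equal to a fixed space $N$ for $T$ large. This space is finite-dimensional and invariant under $S(t)$ for $t \geq 0$. If $N \neq \{0\}$, its complexification contains an eigenvector $(v, \eta)$ of the generator, with some eigenvalue $\sigma$. One has $v \in H_0^1$, $\gamma v = 0$, $\eta = \sigma v$ and $Lv = (W - \sigma^2) v$. Lemma \ref{lem_uc} gives $v = 0$, and then $\eta = 0$, which is a contradiction.
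\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_obs}]
To a solution $u$, we associate
\[Z = (v, \eta) = (\partial_t u, -J'(u)),\]
which is continuous with values in $X^{-1}$ and satisfies $\Vert Z \Vert_{X^{-1}} = \G(U)$. The equation reads $\partial_t v = \eta - \gamma v$, and the chain rule gives $\partial_t \eta = -Lv + f'(u) v$. Hence
\begin{equation}\label{eqZ}
\partial_t Z = \hat{A} Z + (0, f'(u) v).
\end{equation}
By \eqref{mult} and \eqref{strich}, $f'(u) v$ is locally integrable in time with values in $H^{-1}$. Expanding in eigenfunctions of $L$, one sees that \eqref{eqZ} holds in the sense of Duhamel's formula. By Gronwall's lemma, in both time directions, an $R$-bounded solution on $[-n, n]$ satisfies
\[\sup_{[-n, n]} \Vert Z \Vert_{X^{-1}} \leq C_{R, n} \Vert Z(0) \Vert_{X^{-1}}.\]
It is therefore enough to find $n$ such that all these solutions satisfy $\Vert Z(0) \Vert_{X^{-1}}^2 \leq n \int_{-n}^n \int_\Omega \gamma v^2 \dd x \dd t$. The theorem then holds with $T = 2n$.

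If there is no such $n$, then for each $n \geq 1$ there is an $R$-bounded solution $u_n$ on $[-n, n]$ such that
\begin{equation}\label{contra}
D_n := \int_{-n}^n \int_\Omega \gamma v_n^2 \dd x \dd t < \frac1n \Vert Z_n(0) \Vert_{X^{-1}}^2.
\end{equation}
As $\G$ is bounded on bounded sets, $D_n \to 0$. By Corollary \ref{cor_compact} and Proposition \ref{prop_rigid}, a subsequence of $(U_n)$ converges in $X$, locally uniformly in time, to $(w, 0)$, where $w$ is stationary. Let $T$ be given by Lemma \ref{lem_linobs} for $W = f'(w) \in L^\infty(\Omega)$. We claim that along the subsequence,
\[\epsilon_n := \Vert f'(u_n) - f'(w) \Vert_{L^1((0, T), L^3)} \longrightarrow 0.\]
For $m > 1 + \Vert w \Vert_{L^\infty}$, write $f' = h_1 + h_2$, where $h_1$ is bounded and continuous, $h_2 = 0$ on $[-m, m]$, and $\vert h_2(s) \vert \lesssim m^{p-5} s^4$. As $u_n \to w$ in measure, $h_1(u_n) \to h_1(w) = f'(w)$ in $L^3((0, T) \times \Omega)$. By \eqref{strich}, $\Vert h_2(u_n) \Vert_{L^1((0, T), L^3)} \lesssim m^{p-5}$. Letting $m \to \infty$ proves the claim.

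Apply Lemma \ref{lem_linobs} to \eqref{eqZ}, with $g = (f'(u_n) - f'(w)) v_n$. By \eqref{mult}, for $n \geq T$,
\[\sup_{[0, T]} \Vert Z_n \Vert_{X^{-1}} \leq C \sqrt{D_n} + C \epsilon_n \sup_{[0, T]} \Vert Z_n \Vert_{X^{-1}}.\]
For $n$ large, this gives $\Vert Z_n(0) \Vert_{X^{-1}}^2 \leq 4 C^2 D_n$, which contradicts \eqref{contra}.
\end{proof}

\subsection{Convergence and rate of convergence}

\begin{proof}[Proof of Theorem \ref{thm_cv}]
Let $u$ be $R$-bounded on $\R_+$, and let $T$ be given by Theorem \ref{thm_obs}. Set $E_k = E(kT)$ and $\delta_k = E_k - E_{k+1}$. By \eqref{energy},
\begin{equation}\label{discrete}
\G(U(t))^2 \leq C_R \delta_k, \quad t \in [kT, (k+1)T].
\end{equation}
The rest of the proof is a discrete version of the argument of \cite{Loj, Simon}.

\paragraph{Step 1: the trajectory has finite length.} The energy is continuous, so it takes every value $e \in [E_{k+1}, E_k]$ on $[kT, (k+1)T]$. Lemma \ref{lem_ls} and \eqref{discrete} give $\dist(e, \Lambda_R)^{1 - \theta_R} \leq C_R \sqrt{\delta_k}$ for all such $e$. It follows that
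\[\int_{kT}^{(k+1)T} \Vert \partial_t u \Vert_{L^2} \dd t \leq C_R \sqrt{\delta_k} \leq C_R' \int_{E_{k+1}}^{E_k} \dist(e, \Lambda_R)^{\theta_R - 1} \dd e.\]
The last integrand is locally integrable, because $\Lambda_R$ is finite. The numbers $E_k$ lie in a bounded interval which depends only on $R$. Summing over $k$, one finds $\int_0^\infty \Vert \partial_t u \Vert_{L^2} \dd t \leq C_R''$.

In particular, $u(t)$ has a limit $w$ in $L^2$. Since $\delta_k \to 0$, \eqref{discrete} shows that $\partial_t u(t) \to 0$ in $L^2$ and that $J'(u(t)) \to 0$ in $H^{-1}$. By \eqref{PS}, $u(t) \to w$ in $H_0^1$, and $w$ is stationary.

\paragraph{Step 2: the rate.} Let $\theta$ be the exponent associated with $w$ in the first part of Lemma \ref{lem_ls}, and set $e_k = E_k - J(w) \geq 0$. If some $e_k$ vanishes, then $u$ is eventually stationary by \eqref{discrete}, and \eqref{rate} is clear. Otherwise, for $k$ large, one has $e_k^{1 - \theta} \lesssim \G(U(kT))$, so that
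\begin{equation}\label{rec}
e_k^{2 - 2\theta} \lesssim e_k - e_{k+1}.
\end{equation}
If $\theta = \frac12$, then $e_k$ decays geometrically. If $\theta < \frac12$, then by convexity,
\[e_{k+1}^{2\theta - 1} - e_k^{2\theta - 1} \geq (1 - 2\theta) e_k^{2\theta - 2} (e_k - e_{k+1}) \gtrsim 1,\]
which gives $e_k \lesssim k^{-1/(1 - 2\theta)}$. In both cases, \eqref{rec} implies $\sqrt{\delta_k} \lesssim \delta_k e_k^{\theta - 1} \lesssim e_k^\theta - e_{k+1}^\theta$. Using \eqref{discrete} and summing, one obtains
\[\sup_{t \geq kT} \Vert u(t) - w \Vert_{L^2} \lesssim e_k^\theta.\]
Finally, Lemma \ref{lem_qs}, applied to $u$ and $w$ on $[t/2, t]$, turns this estimate into \eqref{rate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
A solution which is not global blows up, by Lemma \ref{lem_lwp}. By Theorem \ref{thm_bound}, a global solution with $\Vert U(0) \Vert_X \leq R$ is $C(1 + R)^\nu$-bounded on $\R_+$. Theorem \ref{thm_cv} then gives all the conclusions.
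\end{proof}

\section{Stabilisation up to the ground state energy}

In this section, $f(s) = s^3$. We use the fact, proved in \cite[Theorem 2]{Perrin}, that a solution starting from $\mathscr{K}^+$ is global and stays in $\mathscr{K}^+$. Since $4J(u) = K(u) + \Vert u \Vert_{H_0^1}^2$, one has
\begin{equation}\label{Kplus}
\Vert U \Vert_X^2 \leq 4 E(U) < 4d, \quad U \in \mathscr{K}^+.
\end{equation}
The next lemma is a reformulation of the explicit lower bound for $K$ obtained in \cite{Perrin}.

\begin{lem}\label{lem_grad}
For $U \in \mathscr{K}^+$, one has $\G(U)^2 \geq \frac{2}{d} E(U) (d - E(U))$.
\end{lem}

\begin{proof}
Write $U = (u, u^1)$ and $x = \Vert u \Vert_{H_0^1}^2 < 4d$. If $u \neq 0$, the definition of $d$ gives
\[d \leq \max_{s > 0} J(su) = \frac{x^2}{4 \Vert u \Vert_{L^4}^4}.\]
Hence $\Vert u \Vert_{L^4}^4 \leq x^2 / (4d)$ in all cases, which implies
\[K(u) \geq x \left( 1 - \frac{x}{4d} \right) \quad \text{and} \quad d - J(u) \leq d \left( 1 - \frac{x}{4d} \right)^2.\]
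As $K(u) = \langle J'(u), u \rangle$, $x \geq 2J(u) \geq 0$ and $J(u) \leq E(U)$, one finds
\[\Vert J'(u) \Vert_{H^{-1}}^2 \geq x \left( 1 - \frac{x}{4d} \right)^2 \geq 2 J(u) \frac{d - E(U)}{d}.\]
It remains to add the inequality $\Vert u^1 \Vert_{L^2}^2 = 2(E(U) - J(u)) \geq 2 (E(U) - J(u)) \frac{d - E(U)}{d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_stab}]
Assume \eqref{S}. By \eqref{Kplus}, Theorem \ref{thm_obs} with $R = 2\sqrt{d}$ provides constants $T$ and $C_1$ which are valid for all solutions in $\mathscr{K}^+$. Set $E_k = E(kT)$ and $h(e) = e / (d - e)$. By Lemma \ref{lem_grad} and the continuity of the energy,
\[\frac{2 e (d - e)}{d} \leq C_1 (E_k - E_{k+1}), \quad e \in [E_{k+1}, E_k].\]
If $E_{k+1} > 0$, this gives $E_k > E_{k+1}$ and
\[\log h(E_k) - \log h(E_{k+1}) = \int_{E_{k+1}}^{E_k} \frac{d}{e (d - e)} \dd e \geq \frac{2}{C_1}.\]
Thus $h(E_{k+1}) \leq \exp(-2 / C_1) h(E_k)$, and this is also true if $E_{k+1} = 0$. Since $h(E(t))$ is nonincreasing, \eqref{logistic} follows. The estimate of the norm follows from \eqref{Kplus} and $e \leq d \, h(e)$.

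Conversely, assume \eqref{logistic}, and let $Y \in X$. For small $\epsilon > 0$, one has $\epsilon Y \in \mathscr{K}^+$, and \eqref{Kplus} shows that the corresponding solution satisfies $\Vert U_\epsilon(t) \Vert_X \leq \sqrt{2} \epsilon \Vert Y \Vert_X$ for $t \geq 0$. By Duhamel's formula, $U_\epsilon(t) = \epsilon e^{tA} Y + O(\epsilon^3)$ for each fixed $t$. Dividing \eqref{logistic} by $\epsilon^2$ and letting $\epsilon \to 0$, one obtains $\Vert e^{tA} Y \Vert_X^2 \leq C e^{-\lambda t} \Vert Y \Vert_X^2$, which is \eqref{S}.
\end{proof}

\begin{rem}\label{rem_sharp}
Consider the data $((1 - \epsilon) Q, 0) \in \mathscr{K}^+$, which are used in \cite{Perrin} to show that the decay is not uniform on $\mathscr{K}^+$. They satisfy $d - E(0) = d \epsilon^2 (2 - \epsilon)^2$. By Theorem \ref{thm_stab}, the norm of the solution falls below $\frac12 \Vert Q \Vert_{H_0^1}$ within a time $O(\vert \log \epsilon \vert)$. On the other hand, this solution and $Q$ are both $2\sqrt{d}$-bounded, so Gronwall's lemma gives $\Vert U(t) - (Q, 0) \Vert_X \leq C \epsilon e^{Ct}$. A time of order $\vert \log \epsilon \vert$ is therefore also necessary.
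\end{rem}

\end{document}
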